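\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\bigskip}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\PP{{\mathfrak P}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\U{{\mathcal U}}
\def\depth{{\rm depth}\,}
\def\gr{{\rm gr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Discussion}[Theorem]{Discussion}
\numberwithin{equation}{section}

\begin{document}

\title[Stretched ideals and the range of Sally's Conjecture]
{Stretched ideals and the exact range of Sally's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13H15, 13C14, 13C15.}

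\begin{abstract}
Let $M$ be a Cohen-Macaulay module of dimension $d$ over a Noetherian local ring, $I$ an ideal and $J$ a minimal reduction of $I$ on $M$. Under the usual residual assumptions, we give a condition on the lengths $\lambda(I^{n+1}M/JI^nM)$ which forces $\depth\gr_I(M)\geq d-1$. It extends the generalized Sally's conjecture of Mantero and Xie from length one to arbitrary length, with fewer hypotheses, and it contains a theorem of Ozeki. For stretched ideals the condition asks that a certain finite set of integers be an interval. This is optimal: every other admissible set comes from a two-dimensional stretched ring whose associated graded ring has depth zero. We also show that no weaker bound holds in general. For all $0\leq\delta\leq d$ there is a stretched Cohen-Macaulay local ring of dimension $d$, with multiplicity equal to the embedding codimension plus three, whose associated graded ring has depth $\delta$.
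\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$, multiplicity $e$ and embedding codimension $h$, and let $J$ be a minimal reduction of $\m$. The ring is called {\em stretched} if $(\m/J)^2$ is a principal ideal, as happens whenever $e\leq h+2$. Sally showed that $\gr_\m(R)$ is Cohen-Macaulay if $e=h+1$ \cite{S1}. For a stretched ring she showed that it is Cohen-Macaulay exactly when the reduction number $r$ equals the index of nilpotency $s$ \cite{S3}. For $e=h+2$ she conjectured that $\gr_\m(R)$ is {\em almost Cohen-Macaulay}, meaning that its depth is at least $d-1$ \cite{S4}. Rossi and Valla \cite{RV1} and Wang \cite{W} proved the conjecture.

The result was then extended to $\m$-primary ideals and to modules (\cite{H}, \cite{CPV}, \cite{E}, \cite{R1}, \cite{RV3}, \cite{RV}), and by Polini and Xie to ideals of arbitrary height \cite{PX}. Mantero and Xie unified these extensions through the notion of $j$-stretched ideal. Write $\nu_n=\lambda(I^{n+1}M/JI^nM)$. Their version of Sally's conjecture \cite[Theorem 4.5]{MX} states, under residual and depth assumptions, that $\gr_I(M)$ is almost Cohen-Macaulay if $I$ is $j$-stretched and, for some $p\geq1$,
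\begin{equation}\label{old}
JM\cap I^{n+1}M=JI^nM\ \mbox{ for } n\leq p-1,\qquad\mbox{and}\qquad \nu_p\leq 1.
\end{equation}
More recently, Ozeki reached the same conclusion for stretched $\m$-primary ideals with $r\leq s+1$ or $r\leq4$ \cite[Corollaries 1.2 and 1.3]{O}.

These results leave open whether stretchedness alone is enough, a question mentioned in the introduction of \cite{MX}. The first case to consider is $e=h+3$, which Rossi and Valla treated for rings of small type \cite{RV2}. An example of Wang (see \cite[Example 3.10]{CPR}), which is not stretched, shows that the depth can be $d-2$ when $e=h+3$. One may then ask whether it is always at least $d-2$. This question is not ours: we recall it from surveys of Rossi and Valla, although we cannot give a precise reference.

In this paper we improve the theorem of Mantero and Xie, show that the improvement is optimal for stretched ideals, and answer both questions in the negative. Theorem \ref{main} allows $\nu_p$ in (\ref{old}) to be arbitrary. It requires only that $I^{p+1}M/(JI^pM+I^{p+2}M)$ have length at most one, and that no integer strictly between $0$ and $\nu_p$ be repeated in the sequence $\nu_p,\nu_{p+1},\ldots$. Neither $j$-stretchedness nor a condition on $\depth M/IM$ is needed.

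For a stretched ideal, the sequence $\nu_1,\nu_2,\ldots$ is determined by $s$ and by the set
$$\Lambda=\{n\geq2\mid \nu_{n-1}=\nu_n>0\},$$
which was introduced in \cite{O} and has $r-s$ elements. Our criterion says that {\em the associated graded module is almost Cohen-Macaulay whenever $\Lambda$ is an interval} (Corollary \ref{interval}). The earlier results cover the intervals that begin at $s$ or have at most one element. Conversely, every admissible set that is not an interval comes from a stretched ring with $\depth\gr_\m(R)=d-2$ (Theorem \ref{sharp}). Moreover, every depth between $0$ and $d$ occurs for stretched rings with $e=h+3$ (Theorem \ref{mult}), and depth zero occurs in every dimension $d\geq2$ with $h=3$ and $r=s+2$ (Theorem \ref{red}).

We work with the filtration of the Sally module \cite{V} due to Vaz Pinto \cite{Vaz}, and we localize it at its associated prime, as is also done in \cite{O}. The main point is to show that nothing is lost in the localization. For this we express a certain polynomial as the quotient in the division of one characteristic polynomial by another (Lemma \ref{linear}). This step plays the role of the determinant trick of \cite{RV1}, but it needs neither Ratliff-Rush filtrations nor a reduction to dimension two.

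Section 2 contains the setting and two preliminary lemmas. In Section 3 we study the structure of the extended Rees module. The criterion and its corollaries are proved in Section 4, and the examples are constructed in Section 5.

\section{Ideals stretched in degree $p$: basic properties}

This section collects our hypotheses and their first consequences. We write $\lambda$ for length, we give the zero module infinite depth, and we let non-positive powers of an ideal be the unit ideal. Depths of graded modules are taken at the homogeneous maximal ideal.

\begin{Setting}\label{set}
{\rm Let $(R,\m,k)$ be a Noetherian local ring and $M$ a Cohen-Macaulay module of dimension $d\geq1$. Let $I\subseteq\m$ be an ideal and $J=(x_1,\ldots,x_d)\subseteq I$ a reduction of $I$ on $M$. Put $J_i=(x_1,\ldots,x_i)$ and assume that
\begin{equation}\label{res}
(J_iM:_Mx_{i+1})\cap IM=J_iM\quad\mbox{and}\quad \depth M/J_iM\geq d-i\qquad (0\leq i\leq d-1).
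\end{equation}
We set $W_n=I^{n+1}M/JI^nM$, $\nu_n=\lambda(W_n)$, and
$$r=\min\{n\mid W_n=0\},\qquad s=\min\{n\mid I^{n+1}M\subseteq JM\}.$$}
\end{Setting}

Condition (\ref{res}) holds in both situations considered in \cite{MX}. This goes back to \cite[1.7]{U} and \cite[Lemma 3.2]{PX}. We refer to \cite[Section 3]{PX} for the properties $G_d$ and $AN^-_{d-2}$.

\begin{Lemma}\label{AN}
Condition $(\ref{res})$ holds in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda(M/IM)<\infty$;
\item[(b)] $k$ is infinite, $I$ satisfies $G_d$ and $AN^-_{d-2}$ on $M$, and $x_1,\ldots,x_d$ are general in $I$.
\end{itemize}
\end{Lemma}

\demo
In case (a) the $x_i$ form an $M$-regular sequence. In case (b) we may assume that $M$ is faithful. Let $i\leq d-1$. By \cite[Lemma 3.1]{PX}, for a prime $\p$ of height at most $i$ one has $IM_\p=J_{i+1}M_\p$, and even $IM_\p=J_iM_\p$ if $\p\supseteq I$. Thus $J_iM:_MI$ is a geometric $i$-residual intersection, and $M/(J_iM:_MI)$ is Cohen-Macaulay if $i\leq d-2$.

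Assume inductively that $\depth M/J_iM\geq d-i$, and put $H=J_iM:_Mx_{i+1}$. An associated prime $\p$ of $M/J_iM$ has height at most $i$. If $\p\supseteq I$, then $IM_\p=J_iM_\p$. If not, then $J_{i+1}M_\p=M_\p\neq J_iM_\p$, so $x_{i+1}\notin\p$. In both cases $(H\cap IM)_\p=J_iM_\p$. Hence $H\cap IM=J_iM$, and consequently $H=J_iM:_MI$. Finally, $M/H\cong J_{i+1}M/J_iM$ is a submodule of $M/J_iM$, so it is zero or has dimension at least $d-i$. If $i\leq d-2$, it therefore has depth at least $d-i$, which gives $\depth M/J_{i+1}M\geq d-i-1$.
\QED

\begin{Definition}
{\rm Let $p\geq1$. We say that $I$ is {\em stretched in degree $p$} on $M$, with respect to $J$, if $\lambda(I^{p+1}M/(JI^pM+I^{p+2}M))\leq1$.}
\end{Definition}

The stretched $\m$-primary ideals of \cite{RV3} are stretched in degree one and satisfy $J\cap I^2=JI$. By (\ref{res}) one has $(J_{d-1}M:_MI^\infty)\cap IM=J_{d-1}M$. Hence, for general $x_i$, being $j$-stretched in the sense of \cite[Definition 2.1]{MX} means that
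$$\lambda\big(I^2M/(JIM+I^3M+(J_{d-1}M\cap I^2M))\big)\leq1.$$
This is the same as being stretched in degree one when $J_{d-1}M\cap I^2M\subseteq JIM$. That inclusion is assumed in \cite[Theorem 4.1]{MX} if $\lambda(M/IM)<\infty$, and otherwise it is deduced there from $\depth M/IM\geq1$.

For $p=1$ the next lemma is essentially \cite[Lemma 2.4]{RV3} and \cite[Lemma 3.3]{MX}.

\begin{Lemma}\label{cyclic}
Assume that $I$ is stretched in degree $p$. There are $a\in I$ and $\xi\in I^pM$ such that the following hold for all $n\geq p$.
\begin{itemize}
\item[(a)] $W_n$ is generated by $\xi_n=a^{n+1-p}\xi$.
\item[(b)] $W_n$ has finite length, $\m W_n=aW_n$, and the submodules of $W_n$ are the $a^iW_n$. In particular $I$ is stretched in degree $n$.
\item[(c)] $\nu_n-1\leq\nu_{n+1}\leq\nu_n$.
\end{itemize}
\end{Lemma}

\demo
By Nakayama's Lemma, $I^{p+1}M=JI^pM+Ra\xi$ for some $a\in I$ and $\xi\in I^pM$. If (a) holds for $n$, then $I^{n+2}M=JI^{n+1}M+a^{n+1-p}I\xi$. Since $I\xi\subseteq JI^pM+Ra\xi$, (a) holds for $n+1$.

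It follows that $a^iW_n$ is the image of $I^{n+1+i}M$, which is zero for large $i$. It also follows that multiplication by $a$ maps $W_n$ onto $W_{n+1}$. The hypothesis gives $\m W_p=aW_p$, hence $\m W_n=aW_n$. So $R/{\rm Ann}\,W_n$ is Artinian with maximal ideal generated by $a$, and (b) follows. Finally, the natural map $W_{n+1}\to W_n$ has image $aW_n$, which gives the remaining inequality in (c).
\QED

The Valabrega-Valla equalities \cite{VV} in low degrees provide a Cohen-Macaulay approximation of $\gr_I(M)$. The argument adapts the proof of \cite[Theorem 4.1]{MX}.

\begin{Lemma}\label{trunc}
Let $p\geq1$ and assume that $JM\cap I^{n+1}M=JI^nM$ for $0\leq n\leq p-1$. Put $F_n=I^nM$ for $n\leq p$ and $F_n=J^{n-p}I^pM$ for $n\geq p$. Let $X_i$ act on $\G=\bigoplus_{n\geq0}F_n/F_{n+1}$ through $x_i$, in degree one. Then the $R[X_1,\ldots,X_d]$-module $\G$ has depth at least $d$.
\end{Lemma}

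\demo
We first show that
\begin{equation}\label{vv}
J_iM\cap F_{n+1}=J_iF_n\qquad(0\leq i\leq d,\ n\geq0).
\end{equation}
This is clear if $n=0$ or $i=d$. We use induction on $n$ and descending induction on $i$. Let $n\geq 1$. An element of $J_iM\cap F_{n+1}$ lies in $J_{i+1}F_n$, so it has the form $v'+x_{i+1}v$ with $v'\in J_iF_n$ and $v\in F_n$. By (\ref{res}), $v\in J_iM\cap F_n=J_iF_{n-1}$. Thus $x_{i+1}v\in J_iF_n$, which proves (\ref{vv}).

Put $\G^i=\G/(X_1,\ldots,X_i)\G$ and $H=J_iM:_Mx_{i+1}$. Let $N$ be the kernel of $X_{i+1}$ on $\G^i$, and let $v\in F_n$ represent an element of $N$. By (\ref{vv}),
$$x_{i+1}v\in (J_{i+1}M\cap F_{n+2})+J_iF_n=J_{i+1}F_{n+1}+J_iF_n,$$
so $v-v'\in H$ for some $v'\in F_{n+1}$. If $n\geq1$, then $v-v'\in J_iM\cap F_n=J_iF_{n-1}$, and the class of $v$ is zero. Hence $N$ is concentrated in degree zero, and $N=(H+IM)/IM\cong H/J_iM$. The exact sequence
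$$0\to H/J_iM\to M/J_iM\stackrel{x_{i+1}}{\longrightarrow}M/J_iM\to M/J_{i+1}M\to0$$
and (\ref{res}) give $\depth N\geq d-i$.

We now prove $\depth\G^i\geq d-i$ by descending induction, the case $i=d$ being trivial. As $N$ lives in degree zero, $X_{i+1}$ is regular on $\G^i/N$, and $N$ embeds in $\G^{i+1}$. The quotient of $\G^i/N$ by $X_{i+1}$ is $\G^{i+1}/N$, which has depth at least $d-i-1$. Therefore $\G^i/N$ has depth at least $d-i$, and so does $\G^i$.
\QED

\section{Structure of the extended Rees module}

Throughout this section we adopt Setting \ref{set} and the hypothesis of Lemma \ref{trunc}. We assume that $I$ is stretched in degree $p$ and that $c=\nu_p\geq1$. The elements $a,\xi,\xi_n$ are those of Lemma \ref{cyclic}. Our goal is Proposition \ref{key}.

Let $T=R[X_1,\ldots,X_d,u]$ be a polynomial ring, graded by $\deg X_i=1$ and $\deg u=-1$. It acts on $M[t,t^{-1}]$ by $X_i\mapsto x_it$ and $u\mapsto t^{-1}$. Depths of $T$-modules are taken at $(\m,X_1,\ldots,X_d,u)$. Put
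$$\PP=(\m,u)T,\qquad S=T/\PP=k[X_1,\ldots,X_d],\qquad \E=\bigoplus_{j\in\mathbb Z}I^jMt^j.$$
For $n\geq p$, let $\E^{(n)}\subseteq\E$ be the finite $T$-module whose component of degree $j$ is $I^jMt^j$ for $j\leq n$ and $J^{j-n}I^nMt^j$ for $j\geq n$. Then
$$\E^{(n)}=\E\ \mbox{ for } n\gg0,\qquad \E/u\E=\gr_I(M),\qquad \E^{(p)}/u\E^{(p)}=\G.$$

Let $A$ be multiplication by $at$. It is a $T$-linear endomorphism of $\E$, and $uA$ is multiplication by $a$. By Lemma \ref{cyclic},
\begin{equation}\label{steps}
\E^{(n+1)}=\E^{(n)}+T\xi_nt^{n+1}=\E^{(n)}+A\E^{(n)},\qquad u\E^{(n+1)}\subseteq\E^{(n)}.
\end{equation}
Thus there are natural surjections
$$\theta_n:W_n[X_1,\ldots,X_d]\longrightarrow\E^{(n+1)}/\E^{(n)},$$
where $u$ acts as zero on the source.

Let $E$ and $E_n$ be the localizations of $\E$ and $\E^{(n)}$ at $\PP$. Put $\overline W_n=E_{n+1}/E_n$ and $\overline\nu_n=\lambda_{T_\PP}(\overline W_n)$. The module $\overline W_n$ is cyclic, and its submodules are the $\PP^i\overline W_n=a^i\overline W_n$.

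\begin{Lemma}\label{local}
Let $n\geq p$.
\begin{itemize}
\item[(a)] An element of $\E$ whose image in $E$ lies in $E_p$ belongs to $\E^{(p)}$.
\item[(b)] $\overline\nu_n\leq\nu_n$, with equality if and only if $\theta_n$ is bijective.
\item[(c)] $\overline\nu_p=c$ and $\overline\nu_n-1\leq\overline\nu_{n+1}\leq\overline\nu_n$.
\end{itemize}
\end{Lemma}

\demo
(a) The maps $\theta_n$ show that every associated prime $\mathfrak Q$ of $\E/\E^{(p)}$ contains $\PP$. So $\mathfrak Q$ is associated to $(\E^{(p)}:_\E u)/\E^{(p)}$, which embeds in $\G$ through multiplication by $u$. Lemma \ref{trunc} gives $\dim T/\mathfrak Q\geq d$, that is, $\mathfrak Q=\PP$. Hence $\E/\E^{(p)}$ embeds in its localization at $\PP$.

(b) The source of $\theta_n$ has a filtration with $\nu_n$ factors, all isomorphic to $S$. So its localization has length $\nu_n$, and no nonzero submodule of it localizes to zero.

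(c) The element
$$\omega=a^{c-1}\xi_pt^{p+1}$$
is not in $\E^{(p)}$, hence not in $E_p$. Thus $a^{c-1}\overline W_p\neq0$ and $\overline\nu_p=c$. By (\ref{steps}), $A$ maps $\overline W_n$ onto $\overline W_{n+1}$. If $a^iE_{n+2}\subseteq E_{n+1}$, then
$$a^{i+1}E_{n+1}=ua^iAE_{n+1}\subseteq uE_{n+1}\subseteq E_n.$$
Therefore $\overline\nu_n\leq\overline\nu_{n+1}+1$.
\QED

The next lemma says that the filtration by the $E_n$ is compatible with the powers of $\PP$.

\begin{Lemma}\label{strict}
For $n\geq p$ and $i\geq0$, the image of $\PP^iE\cap E_{n+1}$ in $\overline W_n$ is $\PP^i\overline W_n$.
\end{Lemma}

\demo
The case $i=0$ is clear. Assume the statement for $i$, put $N=\PP^iE$, and let $Z$ be the image of $\PP N\cap E_{n+1}$. Then $\PP^{i+1}\overline W_n\subseteq Z\subseteq\PP^i\overline W_n$. Suppose that the first inclusion is strict. Then the second is an equality, and so
$$N\cap E_{n+1}\subseteq N':=(N\cap E_n)+\PP N.$$
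Since $A(N\cap E_n)\subseteq N\cap E_{n+1}$, the module $N'$ is stable under $A$. It contains $\PP^iE_n$, and $E=\sum_jA^jE_n$ by (\ref{steps}). Hence $N'=N$. Nakayama's Lemma gives $N\subseteq E_n$, so $Z=0$, a contradiction.
\QED

We also need a lemma from linear algebra.

\begin{Lemma}\label{linear}
Let $D$ be a normal domain with fraction field $\mathbb K$, and let $A$ be an endomorphism of a finite-dimensional $\mathbb K$-vector space $V$. Let $V_0$ be a subspace and $\omega$ a vector such that $\omega,A\omega,\ldots,A^{m-1}\omega$ give a basis of $V/V_0$, with $m\geq1$. Suppose that $V$ and $V_0$ are spanned by finite $D$-submodules $\Gamma$ and $\Gamma_0$ with
$$A\Gamma\subseteq\Gamma,\qquad A\Gamma_0\subseteq\Gamma_0+D\omega.$$
Then the monic polynomial $q\in\mathbb K[y]$ of degree $m$ with $q(A)\omega\in V_0$ has coefficients in $D$.
\end{Lemma}

\demo
For $v\in V_0$ write $Av=A_0v+\epsilon(v)\omega$, with $A_0v\in V_0$ and $\epsilon(v)\in\mathbb K$. Then $A_0\Gamma_0\subseteq\Gamma_0$. Hence the eigenvalues of $A$ and $A_0$ are integral over $D$, and their characteristic polynomials $\chi$ and $\chi_0$ lie in $D[y]$.

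Put $v_0=q(A)\omega$ and decompose $V$ as the direct sum of $V_0$ and the span of $\omega,\ldots,A^{m-1}\omega$. The Schur complement of the block $y-A_0$ in $y-A$ is the characteristic matrix of the companion matrix of $q$, with the constant term of $q$ decreased by $\epsilon((y-A_0)^{-1}v_0)$. Therefore
$$\chi=q\,\chi_0-\epsilon\big({\rm adj}(y-A_0)\,v_0\big).$$
The last term has degree less than $\deg\chi_0$ (it is zero if $V_0=0$). So $q$ is the quotient in the division of $\chi$ by the monic polynomial $\chi_0$, and $q\in D[y]$.
\QED

\begin{Proposition}\label{key}
If $n\geq p$ and $\nu_n=c$, then $\overline\nu_n=c$.
\end{Proposition}

\demo
By Lemma \ref{local}(c), the integers $n\geq p$ with $\overline\nu_n=c$ are $p,\ldots,p+m-1$, for some $m\geq1$. As the $\nu_n$ do not increase, it suffices to show that $\nu_{p+m}<c$. Put
$$\U=\PP^{c-1}\E,\qquad \U_0=\U\cap\E^{(p)},\qquad U=\U_\PP,\qquad U_n=U\cap E_n.$$
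Notice that $\U$ is stable under $A$ and contains the element $\omega=a^{c-1}\xi_pt^{p+1}$.

We apply Lemma \ref{strict} twice. For $i=c$ it gives $\PP U\cap E_{n+1}\subseteq E_n$ for all $n\geq p$, so $\PP U\subseteq U_p$. For $i=c-1$ it gives $U_{n+1}/U_n\cong a^{c-1}\overline W_n$. This module is generated by $A^{n-p}\omega$. It has length one if $n<p+m$ and is zero otherwise. Hence, if
$$V=U/\PP U\qquad\mbox{and}\qquad V_0=U_p/\PP U,$$
then $\omega,\ldots,A^{m-1}\omega$ give a basis of $V/V_0$ over the fraction field of $S$.

Next we check that $A\U_0\subseteq\U_0+T\omega$. Let $v\in\U_0$. Then $Av\in\U\cap\E^{(p+1)}$. Since $\PP U\subseteq E_p$, Lemma \ref{local}(a) shows that $\m$ kills the class of $Av$ in $\E^{(p+1)}/\E^{(p)}$. By Lemma \ref{local}(b) and (c), this module is $W_p[X_1,\ldots,X_d]$, and the socle of $W_p$ is generated by $a^{c-1}\xi_p$. So $Av\in\E^{(p)}+T\omega$. Intersecting with $\U$ gives the desired inclusion.

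Now Lemma \ref{linear} applies with $D=S$ and with $\Gamma,\Gamma_0$ the images of $\U,\U_0$ in $V$. Lifting the coefficients of $q$, we find $f_j\in R[X_1,\ldots,X_d]$ such that
$$A^m\omega+f_{m-1}A^{m-1}\omega+\cdots+f_0\,\omega$$
lies in $E_p$, and hence in $\E^{(p)}$. Take the component of degree $p+m+1$. This replaces $f_j$ by its part of degree $m-j\geq1$. We obtain
$$a^{c-1}\xi_{p+m}\in JI^{p+m}M+J^{m+1}I^pM=JI^{p+m}M.$$
Thus $a^{c-1}W_{p+m}=0$ and $\nu_{p+m}<c$.
\QED

\section{Almost Cohen-Macaulayness of $\gr_I(M)$}

We can now prove the main theorem and specialize it to stretched ideals. By Lemma \ref{AN}, the results of this section apply to all ideals of definition, and to all ideals with $G_d$ and $AN^-_{d-2}$ when $J$ is general.

\begin{Theorem}\label{main}
Adopt Setting \ref{set}. Assume that there is an integer $p\geq1$ such that
\begin{itemize}
\item[(i)] $JM\cap I^{n+1}M=JI^nM$ for $0\leq n\leq p-1$;
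\item[(ii)] $\lambda(I^{p+1}M/(JI^pM+I^{p+2}M))\leq1$;
\item[(iii)] no integer strictly between $0$ and $\nu_p$ occurs twice in the sequence $\nu_p,\nu_{p+1},\ldots$.
\end{itemize}
Then $\depth\gr_I(M)\geq d-1$.
\end{Theorem}

\demo
If $\nu_p=0$, then $\gr_I(M)=\G$ and Lemma \ref{trunc} applies. Otherwise we are in the situation of Section 3. We show by induction on $n\geq p$ that $\overline\nu_n=\nu_n$. If $\nu_n=\nu_p$ this is Proposition \ref{key}, and if $\nu_n=0$ it is trivial. In the remaining case (iii) gives $\nu_n<\nu_{n-1}$, and Lemma \ref{local} yields
$$\nu_n\geq\overline\nu_n\geq\overline\nu_{n-1}-1=\nu_{n-1}-1\geq\nu_n.$$
So every $\theta_n$ is bijective, and every $\E^{(n+1)}/\E^{(n)}$ has depth at least $d$. By Lemma \ref{trunc}, $\E^{(p)}$ has depth at least $d+1$. Hence $\depth\E\geq d$. Since $u$ is regular on $\E$ and $\E/u\E=\gr_I(M)$, the theorem follows.
\QED

Conditions (ii) and (iii) are automatic when $\nu_p\leq1$. We therefore obtain \cite[Theorem 4.5]{MX} without the assumptions that $I$ be $j$-stretched and that $\depth M/IM\geq1$.

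\begin{Corollary}
Adopt Setting \ref{set}. If $(\ref{old})$ holds for some $p\geq1$, then $\depth\gr_I(M)\geq d-1$.
\end{Corollary}

Now let $I$ be stretched in degree one, with $\nu_1>0$, and put $\Lambda=\{n\geq2\mid\nu_{n-1}=\nu_n>0\}$. By Lemma \ref{cyclic}(c), the sequence $\nu_1,\ldots,\nu_r$ drops by one at each step outside $\Lambda$. Hence
\begin{equation}\label{count}
\Lambda\subseteq\{2,\ldots,r-1\},\qquad |\Lambda|=r-1-\nu_1.
\end{equation}
If moreover $JM\cap I^2M=JIM$, then $I^{i+2}M\subseteq JM$ if and only if $a^iW_1=0$. In that case $s=\nu_1+1$ and $|\Lambda|=r-s$, as in \cite[Proposition 2.3]{O}. By an {\em interval} we mean a set of consecutive integers, possibly empty.

\begin{Corollary}\label{interval}
Adopt Setting \ref{set} and assume that $\lambda(I^2M/(JIM+I^3M))\leq1$. Then $\depth\gr_I(M)\geq d-1$ in each of the following cases:
\begin{itemize}
\item[(a)] $JM\cap I^2M=JIM$ and $\Lambda$ is an interval;
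\item[(b)] $r\leq s+1$.
\end{itemize}
\end{Corollary}

\demo
If $\Lambda$ is empty, Theorem \ref{main} applies with $p=1$. So assume that $\Lambda\neq\emptyset$; in particular $\nu_1>0$.

(a) Let $p=\min\Lambda$. For $2\leq n\leq p-1$, the natural map $W_n\to W_{n-1}$ has image $aW_{n-1}$, of length $\nu_{n-1}-1=\nu_n$, so it is injective. The map $W_1\to M/JM$ is injective by assumption. Hence $W_n\to M/JM$ is injective for $n\leq p-1$, which is (i). Condition (ii) follows from Lemma \ref{cyclic}(b). Finally, $\nu_n=\nu_p$ for every $n$ in the interval $\Lambda$, which gives (iii).

(b) Suppose that $JM\cap I^2M\neq JIM$. Then the image of $JM\cap I^2M$ in $W_1$ contains $a^{\nu_1-1}W_1$. Thus $I^{\nu_1+1}M\subseteq JM$ and $r\leq s+1\leq\nu_1+1$. By (\ref{count}) this contradicts $\Lambda\neq\emptyset$. Therefore $JM\cap I^2M=JIM$ and $|\Lambda|=r-s\leq1$, so (a) applies.
\QED

\begin{Discussion}
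{\rm Let $I$ be a stretched $\m$-primary ideal with $\Lambda\neq\emptyset$. The proof above shows that the first Valabrega-Valla equality to fail is the one with $n=\min\Lambda$. It follows that (\ref{old}) can be satisfied only when $\Lambda=\{s,\ldots,r-1\}$. Ozeki's hypotheses $r\leq s+1$ and $r\leq4$ give $|\Lambda|\leq1$ and $\Lambda\subseteq\{2,3\}$, so both are special cases of Corollary \ref{interval}(a). The first new case is $s=3$, $r=5$, $\Lambda=\{2,3\}$. We show next that every interval allowed by (\ref{count}) does occur.}
\end{Discussion}

\section{Stretched rings with associated graded rings of small depth}

In this section we prove that Corollary \ref{interval}(a) is optimal and that, beyond it, the depth can be arbitrary. All the examples come from one construction.

Let $k$ be an infinite field, $P=k[\![x_1,\ldots,x_d]\!]$ with maximal ideal $\n$, and $K\geq2$. A {\em block} is a triple $(C,L,g)$ of the following kind. The first entry $C$ is a commutative associative $P$-algebra, not required to have a unit, which is finite and free as a $P$-module. The map $L:C\to C$ is $P$-linear, $g\in C$, and
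$$L(cc')=L(c)c',\qquad gc=L^{K+1}c\quad(c,c'\in C),\qquad LC+C^2+Pg\subseteq\n C.$$
A finite product of blocks is a block. Letting a variable $a$ act on $C$ as $L$ makes $P[a]\oplus C$ a commutative ring. We put
$$R=(P[a]\oplus C)/(a^{K+1}-g),\qquad J=\n R.$$

To compute depths, let $\mathcal T=P[\n t,u]$, where $u=t^{-1}$, and write $X_i=x_it$. For $c\in C$ put $\hat c=ct$. The $\hat c$ generate a free $\mathcal T$-module $\mathcal C\subseteq C[t,t^{-1}]$, on which $A=tL$ acts. Let $\gamma$ be the class of $gt^{K+1}$ in $\mathcal C[u^{-1}]/\mathcal C$, and let $Q=\mathcal T[A]\gamma$. We have $u^{K-1}\gamma=0$ and $\mathcal T/(u^{K-1})=k[X_1,\ldots,X_d,u]/(u^{K-1})$. Hence
$$Q\cong k[X_1,\ldots,X_d,A,u]/\mathfrak b,\qquad \mathfrak b={\rm Ann}\,\gamma.$$
The ideal $\mathfrak b$ is homogeneous for $\deg X_i=\deg A=1$ and $\deg u=-1$, and $\gamma$ has degree $K+1$.

\begin{Lemma}\label{block}
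The ring $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$, stretched with respect to the minimal reduction $J$, with $s=K$, $h={\rm rank}\,C+1$ and $e=h+K$. Moreover:
\begin{itemize}
\item[(a)] $\m^n=\bigoplus_{i=0}^K\n^{n-i}a^i\ \oplus\ \big(\n^{n-1}C+\sum_{j\geq0}\n^{n-K-1-j}L^jg\big)$;
\item[(b)] $\nu_{n-1}=\max\{K+1-n,0\}+\dim_k[Q/(X_1,\ldots,X_d)Q]_n$ for $n\geq2$;
\item[(c)] if $\depth Q<d$, then $\depth\gr_\m(R)=\depth Q-1$.
\end{itemize}
\end{Lemma}

\demo
The element $a^{K+1}-g$ annihilates $C$, so the ideal it generates is $P[a](a^{K+1}-g)$. Thus $R=\bigoplus_{i=0}^KPa^i\oplus C$ is $P$-free. A basis $y_1,\ldots,y_N$ of $C$ gives
$$R/J=k[a,y_1,\ldots,y_N]/(a^{K+1},ay_i,y_iy_j).$$
So $R$ is local and Cohen-Macaulay. Since $\m C\subseteq\n C$, we have $\m^n=\sum_{i\geq0}\n^{n-i}a^i+\n^{n-1}C$. This is (a), because $a^{K+1+j}=L^jg$. It also gives $\m^n=J\m^{n-1}+(a^n)$ for $n\geq2$.

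Let $\chi$ be the characteristic polynomial of $L$. Then $a^{K+1}\chi(a)=\chi(L)g=0$ is an equation of integral dependence of $a$ over $J$, since $LC\subseteq\n C$. Hence $J$ is a minimal reduction, and stretchedness and the values of $s,h,e$ can be read off from $R/J$.

Part (b) follows from (a), as $J\m^{n-1}=\n\m^{n-1}$. By (a), there is also an exact sequence of $\mathcal T$-modules
$$0\longrightarrow\bigoplus_{i=0}^K\mathcal T a^it^i\oplus\mathcal C\longrightarrow\bigoplus_{n\in\mathbb Z}\m^nt^n\longrightarrow Q\longrightarrow0.$$
The first module is free, so it has depth $d+1$. If $\depth Q<d$, the middle module therefore has the same depth as $Q$, and (c) follows.
\QED

The first application is the converse of Corollary \ref{interval}(a). By (\ref{count}), it covers every pair $(s,\Lambda)$ that can arise from a stretched ideal with $s\geq2$.

\begin{Theorem}\label{sharp}
Let $K\geq2$ and $m\geq0$, and let $\Lambda\subseteq\{2,\ldots,K+m-1\}$ have $m$ elements. There is a two-dimensional Cohen-Macaulay local ring $(R,\m)$, stretched with respect to a minimal reduction $J$, with $s=K$, $r=K+m$ and associated set $\Lambda$, such that
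$$\depth\gr_\m(R)=0\quad\mbox{if $\Lambda$ is not an interval.}$$
\end{Theorem}

\demo
Let $n_0<\cdots<n_{m-1}$ be the elements of $\Lambda$ and put $b_j=K+1+j-n_j$. Then $K-1\geq b_0\geq\cdots\geq b_{m-1}\geq1$, and $\Lambda$ is an interval if and only if the $b_j$ are all equal. If it is not, fix $l$ with $b=b_l>b'=b_{l+1}$ and call the indices $l,l+1$ {\em special}. Choose distinct nonzero $c_j\in k$ for the other indices, and put $c_j=0$ for the special ones.

Let $P=k[\![x,z]\!]$, $X=xt$ and $Z=zt$. We take the product of the following blocks.
\begin{itemize}
\item For each non-special $j$, the module $Py_j$ with $Ly_j=c_jzy_j$, $y_j^2=c_j^{K+1}z^{b_j+1}y_j$ and $g=z^{K-b_j}y_j$.
\item For the special pair, the module $Pv\oplus Pw$ with zero multiplication, $Lv=0$, $Lw=zv$ and $g=x^{K-b}v+z^{K-b'}w$.
\end{itemize}
The corresponding components of $\gamma$ are
$$\gamma_j=u^{-b_j}Z^{K-b_j}\hat y_j,\qquad \gamma'=u^{-b}X^{K-b}\hat v+u^{-b'}Z^{K-b'}\hat w.$$

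\begin{Claim}
The elements $u^iA^j\gamma$ with $0\leq j<m$ and $0\leq i<b_j$ form a $k$-basis of $Q/(X,Z)Q$.
\end{Claim}

Let $\mu_i$ be the number of $j$ with $b_j>i$, so that $i<b_j$ if and only if $j<\mu_i$. The polynomial $u^i\prod_{b_j>i}(A-c_jZ)$ kills every component of $\gamma$. Hence $u^iA^{\mu_i}\in\mathfrak b+(X,Z)$, and the given elements span.

Now let $f=u^i\phi+u^{i+1}f'\in\mathfrak b$ be homogeneous, with $0\neq\phi\in k[X,Z,A]$. We show that $\deg\phi\geq\mu_i$. If $j$ is non-special and $b_j>i$, then $f\gamma_j=0$ forces $A-c_jZ$ to divide $\phi$. For the special pair, write $f\equiv f_0+f_1A$ modulo $A^2$, with $f_0,f_1\in k[X,Z,u]$. The coefficient of $\hat v$ in $f\gamma'=0$ gives
$$f_0X^{K-b}+u^{b-b'}f_1Z^{K-b'+1}\equiv0\pmod{u^b}.$$
If $i<b$, the coefficient of $u^i$ shows that $\phi\in(A)$. If $i<b'$, the coefficient of $u^{i+b-b'}$ shows further that $\phi\in(A^2,AX)$. The non-special forms $A-c_jZ$ are pairwise coprime, and they are regular modulo both of these ideals. Therefore $\deg\phi\geq\mu_i$.

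If the given elements were dependent, some homogeneous $f\in\mathfrak b$ would involve a monomial $u^{i'}A^j$ with $j<\mu_{i'}$. With $i$ and $\phi$ as above we would have $i\leq i'$ and $\deg\phi=j-i'+i<\mu_{i'}\leq\mu_i$. This contradiction proves the claim.

By the claim and Lemma \ref{block}(b),
$$\nu_{n-1}=\max\{K+1-n,0\}+|\{j\mid n_j<n\leq K+1+j\}|\qquad(n\geq2).$$
Thus $r=K+m$. For $2\leq n\leq r$, the difference $\nu_{n-1}-\nu_n$ is $0$ if $n\in\Lambda$ and $1$ otherwise, as required.

Suppose finally that $\Lambda$ is not an interval. We compare ranks over $k[X,Z]$. The module $\mathcal T[A]\gamma_j$ has rank $b_j$. The module $\mathcal T[A]\gamma'$ is generated by the $u^i\gamma'$ with $i<b$ and the $u^iA\gamma'$ with $i<b'$. These generators satisfy
$$X^{K-b}\,u^{b'-1}A\gamma'=Z^{K-b'+1}\,u^{b-1}\gamma',$$
so this module has rank less than $b+b'$. Since $Q$ embeds in the direct sum of these modules, its rank is less than $\sum_jb_j$. By the claim, $\sum_jb_j$ is the minimal number of generators of $Q$. Hence $Q$ is not free over $k[X,Z]$, and $\depth Q\leq1$. Lemma \ref{block}(c) gives $\depth\gr_\m(R)=0$.
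\QED

Adjoining a power series variable to $R$ and to $J$ raises both $d$ and $\depth\gr_\m(R)$ by one, and it leaves $e,h,r,s,\Lambda$ unchanged. So, in each dimension $d\geq2$, {\em the invariants $(s,\Lambda)$ of a stretched ideal force almost Cohen-Macaulayness if and only if $\Lambda$ is an interval}.

Next we show that $e-h$ gives no lower bound for the depth once it exceeds two.

\begin{Theorem}\label{mult}
Let $K\geq3$ and $0\leq\delta\leq d$. There is a stretched Cohen-Macaulay local ring $(R,\m)$ of dimension $d$ with $e=h+K$ and $\depth\gr_\m(R)=\delta$.
\end{Theorem}

\demo
If $\gr_\m(R)$ has positive depth, a general $k$-linear combination $x$ of the generators of $J$ has a regular initial form. Passing to $R/xR$ then lowers both $d$ and the depth by one, without changing $R/J$. Since we can also adjoin variables, it suffices to realize each value of $d-\delta$.

The values $0,1,2$ are given by Theorem \ref{sharp} with $\Lambda=\emptyset$, $\{K\}$, $\{2,K+1\}$. For the first two we use Corollary \ref{interval} and Sally's criterion $r=s$. It remains to construct, for each $n\geq2$, a ring with $d=2n$ and $\delta=n-1$.

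Let $P=k[\![x_1,\ldots,x_n,z_1,\ldots,z_n]\!]$, and first let $K=3$. In the ring $P[z_i^{-1}][\varepsilon]/(\varepsilon^2)$ put
$$v_i=z_i\varepsilon,\qquad w_i=z_i^2+z_i^{-1}(4z_i^2-x_i)\varepsilon,$$
and let $L$ be multiplication by $z_i+\varepsilon$. Then
$$v_i^2=0,\qquad v_iw_i=z_i^2v_i,\qquad w_i^2=z_i^2w_i+(4z_i^2-x_i)v_i,$$
$$Lv_i=z_iv_i,\qquad Lw_i=z_iw_i+z_iv_i,\qquad (z_i+\varepsilon)^4=x_iv_i+z_i^2w_i.$$
So $Pv_i\oplus Pw_i$ is a block, with $g=x_iv_i+z_i^2w_i$. We take the product of these $n$ blocks. With $Z_i=z_it$, we have
$$\gamma=\sum_{i=1}^n\big(u^{-2}X_i\hat v_i+u^{-1}Z_i^2\hat w_i\big).$$
For $K>3$ we replace $g$ by $L^{K-3}g$. This gives a block for $K$, and it replaces $\gamma$ by $A^{K-3}\gamma$. The determinant of $A$ on $\mathcal C$ is $\prod Z_i^2$, which is regular modulo every power of $u$. So $\mathfrak b$ does not change, and we may compute it for $K=3$.

Let $B=k[X_1,\ldots,X_n,Z_1,\ldots,Z_n,A]$ and $q=\prod_i(A-Z_i)$. We view elements of $B$ as polynomials in $A$, and a prime denotes the derivative in $A$. We have $u^2\in\mathfrak b$. For $f\in B$,
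$$f\hat v_i=f(Z_i)\hat v_i,\qquad f\hat w_i=f(Z_i)\hat w_i+f'(Z_i)Z_i\hat v_i.$$
Hence, for $f_0,f_1\in B$, the element $f_0+uf_1$ lies in $\mathfrak b$ if and only if
$$f_0(Z_i)=0\quad\mbox{and}\quad f_0'(Z_i)Z_i^3+f_1(Z_i)X_i=0\qquad(1\leq i\leq n).$$
Taking $f_0=0$ shows that $uQ\cong B/(q)$.

In general, the first condition says that $f_0=q\psi$ for some $\psi\in B$. The second then forces $X_i$ to divide $q'(Z_i)Z_i^3\psi(Z_i)$, and hence to divide $\psi(Z_i)$. That is,
$$\psi\in\mathfrak c:=\bigcap_{i=1}^n(A-Z_i,X_i).$$
Conversely, if $\psi\in\mathfrak c$, write $\psi(Z_i)=X_i\psi_i$ and take $f_1=-\sum_iZ_i^3\psi_i\,q/(A-Z_i)$. Then $q\psi+uf_1\in\mathfrak b$. We thus have an exact sequence
$$0\longrightarrow B/(q)\longrightarrow Q\longrightarrow B/q\mathfrak c\longrightarrow0.$$

The $2n$ linear forms $A-Z_i,X_i$ are independent. So $\mathfrak c$ is the product of the ideals $(A-Z_i,X_i)$, and its minimal resolution is the tensor product of theirs, of length $n$. Since $B$ has $2n+1$ variables, $\depth B/q\mathfrak c=n$. On the other hand, $\depth B/(q)=2n\geq n+2$. Therefore $\depth Q=n$, and Lemma \ref{block}(c) gives $\depth\gr_\m(R)=n-1$.
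\QED

For $K=3$ and $n=2$, the proof produces a ring with $d=4$, $h=5$, $e=8$ and $\depth\gr_\m(R)=1=d-3$.

Our last result shows that Corollary \ref{interval}(b) has no analogue for $r=s+2$. The polynomial $f$ below is modeled on McCullough's ideals of large projective dimension \cite{Mc}.

\begin{Theorem}\label{red}
Let $n\geq1$, $f=\sum_{i=0}^{n-1}z_i^{2i+1}y^{n-1-i}$, and
$$R=k[\![y,z_0,\ldots,z_{n-1},a,v,w]\!]/\big((v,w)^2,\ av,\ aw-yv,\ a^{3n+1}-fv-y^{2n}w\big).$$
Then $R$ is a stretched Cohen-Macaulay local ring of dimension $n+1$, with $h=3$, $s=3n$, $r=s+2$ and $\depth\gr_\m(R)=0$.
\end{Theorem}

\demo
This is the ring of Lemma \ref{block} for $P=k[\![y,z_0,\ldots,z_{n-1}]\!]$, $K=3n$, and the block $Pv\oplus Pw$ with zero multiplication, $Lv=0$, $Lw=yv$ and $g=fv+y^{2n}w$. In particular $a^{3n+2}=y^{2n+1}v$ and $a^{3n+3}=0$, so $r\leq s+2$.

Put $c=y^{2n}v\in\m^{2n+1}$. By Lemma \ref{block}(a), the coefficient of $v$ in any element of $\m^{2n+2}$ lies in $(y^{2n+1},z_0,\ldots,z_{n-1})$. So $c\notin\m^{2n+2}$. On the other hand, $yc=a^{3n+2}\in\m^{2n+3}$. For $0\leq i\leq n-1$ we have
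$$z_i^{2i+1}c=y^{n+1+i}a^{3n+1}-y^{3n+1+i}w-\sum_{j>i}z_j^{2j+1}y^{2n+i-j}v-\sum_{j<i}z_j^{2j+1}y^{i-j-1}a^{3n+2}.$$
The four kinds of terms on the right have order at least $4n+i+2$, $3n+i+2$, $2n+i+j+2$ and $3n+i+j+2$. Each of these is at least $2n+2i+3$.

Hence the initial form of $c$ is killed by powers of the initial forms of $y,z_0,\ldots,z_{n-1}$. These form a system of parameters of $\gr_\m(R)$, so the depth is zero. As $d\geq2$, Corollary \ref{interval}(b) gives $r=s+2$.
\QED

For $n=1$ this is a ring with $d=2$, $e=h+3=6$, $r=5$ and $\Lambda=\{2,4\}$. It shows that both bounds in \cite[Corollaries 1.2 and 1.3]{O} are sharp.

\begin{Discussion}
{\rm The conditions $\lambda(\m^2/(J\m+\m^3))\leq1$ and $\m^{j+1}=J\m^j$ are open conditions on the linear parts of the generators of $J$. Hence the maximal ideals in this section are $j$-stretched, and Theorems \ref{mult} and \ref{red} also hold with respect to a general minimal reduction. In Theorem \ref{sharp}, the set $\Lambda$ is computed only for the given $J$. All our examples are non-reduced and have type $h$. We do not know whether the depth can be less than $d-1$ for stretched domains or for stretched Gorenstein rings.}
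\end{Discussion}

\end{document}
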